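\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\barm}{\overline{M}}
\newcommand{\bg}{\bar g}
\newcommand{\bh}{\bar h}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bX}{\mathbf X}
\newcommand{\Rho}{\mathsf P}
\newcommand{\Up}{\Upsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Diff}{\operatorname{Diff}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The mass cocycle and Ricci curvature]{The boundary-local mass
cocycle and the Ricci curvature of asymptotically hyperbolic metrics}
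\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Gover attached a tractor-valued form on the conformal infinity
to any two sufficiently close asymptotically locally hyperbolic metrics.
They proved that this cocycle does not change when one of the metrics is
moved by a diffeomorphism asymptotic to the identity, that it yields an
invariant of a single metric when there are locally hyperbolic
backgrounds, and that on the sphere it integrates to the mass of Wang and
Chru\'sciel--Herzlich.

We give a short proof of these results. The cocycle is the leading
coefficient in the difference of the normal components of
$\Ric^g+(n-1)g$ for the two metrics. The first two results follow at once
from this identity, with no gauge fixing and no uniqueness theorem for
hyperbolic metrics. The argument also applies to Einstein backgrounds
whose conformal infinity is not conformally flat.
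\end{abstract}

\maketitle

\section{Introduction}\label{1}

The mass of an asymptotically hyperbolic Riemannian $n$-manifold was
defined by Wang \cite{Wang} and by Chru\'sciel and Herzlich \cite{CH}, as
a counterpart of the ADM mass of general relativity. It is a linear
functional on the solutions of the KID (Killing initial data) equation of
hyperbolic space, given by integrals over the sphere at infinity. \v Cap
and Gover \cite{CG} showed that this global quantity has a local
refinement, which makes sense on any manifold with boundary. The purpose
of this article is to give a short proof of their theorem.

The setting is a manifold $\barm=M\cup\partial M$ of dimension $n\geq3$,
with a class $\cG$ of asymptotically locally hyperbolic (ALH) metrics whose
compactifications first differ at order $n$. From the trace and the
trace-free part of $h-g$, for $g,h\in\cG$, two cocycles $c_1(g,h)$ and
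$c_2(g,h)$ are built in \cite{CG}. They are $(n-1)$-forms on $\partial M$
with values in its standard tractor bundle. The theorem has three parts.
The central one says that $c=\frac1nc_1+\frac12c_2$ is unchanged if one
argument is pulled back by a diffeomorphism asymptotic to the identity of
order $n+1$, and that this property determines the ratio of the two
coefficients. The second says that $c(g,h)$ is the same for all locally
hyperbolic $g\in\cG$, which leads to an equivariant invariant $c(h)$. The
third identifies the integral of $c(h)$ over the sphere with the mass.
These are Theorems \ref{thm-inv}, \ref{thm-abs} and \ref{thm-mass} below.

The proof of the first part in \cite[Sections 3.4--3.7]{CG} fixes a gauge,
following an idea of Cortier, Dahl and Gicquaud \cite{CDG}. One solves a
first order PDE for adapted defining functions, uses their gradient flows
to align $h$ with $g$, shows that the aligning diffeomorphism is unique,
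and computes its effect on $h-g$. The second part needs two more inputs.
One is a uniqueness theorem for hyperbolic metrics with given infinity
\cite[Chapter 7]{FG}. The other is a description of all diffeomorphisms
that preserve $\cG$ and fix $\partial M$.

We replace all of these steps by one identity. Put $E^g=\Ric^g+(n-1)g$ and
let $\rho$ be a defining function. Proposition \ref{prop-ric} shows that
$c(g,h)$ is, up to a constant, the coefficient of $\rho^{n-2}$ in the
normal component of $E^h-E^g$. A hyperbolic background has $E^g=0$, so it
drops out, and this is the second part. For a general ALH metric, $E^h$
has at most a simple pole at the boundary, while $h$ has a double pole. A
diffeomorphism as above changes $h$ at order $\rho^{n-2}$, but it changes
$E^h$ only at order $\rho^{n-1}$, and this gives the first part. The third
part is a direct comparison of integrands, as in \cite{CG}. Since we never
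need two backgrounds to be isometric, the second part extends to Einstein
backgrounds, a case left open in \cite[Section 3.8]{CG}. The description
of the diffeomorphisms fixing $\partial M$ is no longer needed, but we
include a short proof of it in Section \ref{3.4}.

Computing mass from the Ricci tensor is an old idea, going back to
Ashtekar and Hansen \cite{AH}. Over hyperbolic space it was carried out
for the mass by Herzlich \cite{Herzlich}, and for the mass aspect function
by Gicquaud and Sakovich \cite{GS}. Expansions of the Ricci tensor over the
standard model ends occur in work of Andersson, Cai and Galloway
\cite{ACG} and of Balehowsky and Woolgar \cite{BW}, and the latter note
that the mass aspect of an Einstein metric vanishes. For those backgrounds
our identity should therefore be regarded as known. Also over model ends,
Chru\'sciel, Galloway, Nguyen and Paetz \cite[Lemma 3.1]{CGNP} prove
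pointwise invariance of the mass aspect by substituting the change of
coordinates into the metric; see Remark \ref{rem-direct} for a comparison.
Finally, it is a classical principle that a natural tensor which vanishes
on the background has a gauge invariant linearization \cite{SW}, and
Michel \cite{Michel} applied this to mass integrals. What we add is that
the identity holds for the cocycle of \cite{CG} over every ALH background,
and that $E^g$ need not vanish: the single order of decay supplied by the
ALH condition is enough.

All metrics are Riemannian, and smooth means $C^\infty$. Apart from its
definitions, nothing from \cite{CG} is used in the proofs.

\section{Setup and tractor formulae}\label{2}

\subsection{Classes of ALH metrics}\label{2.1}
Let $\barm$ be an oriented manifold of dimension $n\geq 3$ with interior
$M$ and non-empty boundary $\partial M$. Let $\rho\geq0$ be any local
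defining function for $\partial M$, and write $\rho_i$ for $d\rho$. For
$k\in\mathbb Z$, the notation $t=\cO(\rho^k)$ means that $\rho^{-k}t$
extends smoothly to the boundary. If a section $s$ and a connection
$\nabla$ are smooth up to the boundary, then
\begin{equation}\label{leibniz}
\nabla_i(\rho^ks)=k\rho^{k-1}\rho_is+\cO(\rho^k).
\end{equation}

A metric $g$ on $M$ is \emph{conformally compact} if $\bg:=\rho^2g$
extends to a smooth metric up to the boundary. It is \emph{ALH} if in
addition $|d\rho|^2_{\bg}=1+\cO(\rho)$. We fix an equivalence class $\cG$
of ALH metrics for the relation $h-g=\cO(\rho^{n-2})$. None of these
notions depends on $\rho$. The group of diffeomorphisms of $\barm$ that
preserve $\cG$ is denoted by $\Diff_{\cG}(\barm)$.

For $g,h\in\cG$ we define $\mu_{ij}$, $\xi^i$, $\mu$ and $\mu_\perp$, all
smooth up to the boundary, by
\begin{equation}\label{mu}
\begin{gathered}
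\bh_{ij}=\bg_{ij}+\rho^n\mu_{ij},\qquad \xi^i=\bg^{ij}\rho_j,\\
\mu=\bg^{ij}\mu_{ij},\qquad \mu_\perp=\mu_{ij}\xi^i\xi^j,
\end{gathered}
\end{equation}
and we put $\mu^0_{ij}=\mu_{ij}-\frac1n\mu\bg_{ij}$. Along $\partial M$,
the metric $\bg$ is the same for all $g\in\cG$, and $\xi$ is its inward
unit normal. In particular, $\cG$ determines a conformal structure on
$\partial M$. Raising indices with $\bg$, we have
\begin{equation}\label{inv-vol}
\begin{aligned}
\bh^{ij}&=\bg^{ij}-\rho^n\mu^{ij}+\cO(\rho^{n+1}),\\
\vol_h&=\big(1+\tfrac12\rho^n\mu+\cO(\rho^{n+1})\big)\vol_g.
\end{aligned}
\end{equation}

\subsection{Three tractor operators}\label{2.2}
Tractors enter only through the definition of the cocycles. We collect the
standard formulae, see \cite{BEG,CuG}. Let $\cE[w]$ be the bundle of
densities of weight $w$, where volume densities have weight $-n$. The
\emph{scale} of a metric is the section of $\cE[1]$ obtained by raising
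its volume density to the power $-1/n$.

Consider a conformal structure, with conformal metric $\mathbf g_{ab}$. A
metric in the class splits the standard tractor bundle $\cT$ as
$\cE[1]\oplus\cE_a[1]\oplus\cE[-1]$. If the metric is multiplied by
$e^{2u}$ and $\Up=du$, then a triple $(f,\beta_a,\nu)$ changes to
\begin{equation}\label{transf}
\big(f,\ \beta_a+\Up_af,\ \nu-\Up^b\beta_b-\tfrac12\Up^b\Up_bf\big).
\end{equation}
The tractor metric $\langle\ ,\ \rangle$ has quadratic form
$2f\nu+\beta^a\beta_a$. The inclusion of the last summand is a canonical
section $\bX$ of $\cT[1]$, and pairing with $\bX$ extracts the first slot.
Let $\Rho_{ab}$ be the Schouten tensor, $\Rho$ its trace and
$\Delta=\nabla^a\nabla_a$. The tractor connection, the $D$-operator on
$\cE[1]$, and the BGG splitting operator on symmetric trace-free tensors
$\phi_{ab}$ of weight $1$ are
\begin{align}
\nabla^{\cT}_a(f,\beta_b,\nu)&=(\nabla_af-\beta_a,\
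 \nabla_a\beta_b+\mathbf g_{ab}\nu+\Rho_{ab}f,\
 \nabla_a\nu-\Rho_{ab}\beta^b),\label{conn}\\
Df&=(nf,\ n\nabla_bf,\ -\Delta f-\Rho f),\label{D}\\
S(\phi)_a&=(0,\ \phi_{ab},\ -\tfrac1{n-1}\nabla^b\phi_{ab}).\label{S}
\end{align}
All three are conformally invariant. For $S$, this follows from
\eqref{transf} and the case $w=1$ of the rescaling law
\begin{equation}\label{div}
\widehat\nabla^b\phi_{ab}=\nabla^b\phi_{ab}+(n+w-2)\Up^b\phi_{ab}
\end{equation}
for symmetric trace-free tensors of weight $w$.

Given $g\in\cG$, we use these operators for the conformal structure
$[\bg]$ on $\barm$. We always compute in the splitting given by $\bg$, and
trivialize densities by the scale $\bar\sigma$ of $\bg$. The scale of $g$
is then the function $\rho$.

\subsection{Passing to the boundary}\label{2.3}
The tractor bundle $\cT\partial M$ of the boundary is identified with the
orthogonal complement of the normal tractor in $\cT\barm|_{\partial M}$,
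in a way that preserves $\bX$ and the tractor metric \cite{BEG,CuG}. If
$\partial M$ is minimal for $\bg$, then the normal tractor is
$(0,\rho_a,0)$ and the identification is restriction of triples. This
includes the case $n=3$, since \eqref{transf} defines a bundle with a
metric also on a surface.

We orient $\partial M$ as in Stokes' theorem, and so identify its
$(n-1)$-forms with densities of weight $1-n$. Diffeomorphisms are
understood to act on these as on densities; this convention matters only
if they reverse the orientation. Let $\omega$ be the pullback of
$\iota_\xi\vol_{\bg}$ to $\partial M$. As $\xi$ points inwards,
$\omega=-dA$, where $dA$ is the area element induced by $\bg$. We put
$$
\Theta:=\omega\otimes\bar\sigma^{-1}\bX\in
\Omega^{n-1}(\partial M,\cT\partial M).
$$
This depends on $\rho$, but not on the choice of $g\in\cG$.

On one-forms the Hodge stars satisfy $\star_g=\rho^{2-n}\star_{\bg}$.
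Hence for a (bundle-valued) one-form $\beta$ that is smooth up to the
boundary, $\star_g(\rho^{n-2}\beta)$ is smooth up to the boundary. Its
pullback to $\partial M$ is
\begin{equation}\label{star}
\star_g(\rho^{n-2}\beta)\big|_{\partial M}=\beta(\xi)\,\omega .
\end{equation}

\section{The mass cocycle and Ricci curvature}\label{3}

\subsection{The two cocycles}\label{3.1}
Let $g,h\in\cG$ have scales $\sigma,\tau$, and let $(h-g)^0$ be the
trace-free part of $h-g$ with respect to $g$. The objects defined in
\cite{CG} are
\begin{align*}
c_1(g,h)&:=\star_g\nabla^{\cT}D(\tau-\sigma)\big|_{\partial M},\\
c_2(g,h)&:=\star_gS\big(\sigma(h-g)^0\big)\big|_{\partial M},
\end{align*}
and $c:=\frac1nc_1+\frac12c_2$. We start by evaluating them, by the same
computation as in \cite[Sections 3.1 and 3.2]{CG}.

\begin{prop}\label{prop-coc}
These boundary values exist, and for every local defining function
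\begin{equation}\label{c-mu}
\begin{gathered}
c_1(g,h)=\tfrac{n^2-1}2\,\mu\,\Theta,\qquad
c_2(g,h)=(\tfrac1n\mu-\mu_\perp)\Theta,\\
c(g,h)=\tfrac12(n\mu-\mu_\perp)\Theta.
\end{gathered}
\end{equation}
For $g,h,k\in\cG$ we have $c_i(g,k)=c_i(g,h)+c_i(h,k)$ and
$c_i(h,g)=-c_i(g,h)$. For $\Phi\in\Diff_{\cG}(\barm)$ we have
$c_i(\Phi^*g,\Phi^*h)=(\Phi|_{\partial M})^*c_i(g,h)$.
\end{prop}

\begin{proof}
By \eqref{mu} and \eqref{inv-vol},
$\tau-\sigma=-\frac1{2n}\rho^{n+1}\mu+\cO(\rho^{n+2})$ and
$\sigma(h-g)^0_{ab}=\rho^{n-1}\mu^0_{ab}$. Applying \eqref{leibniz} in
\eqref{D} and \eqref{S} gives
\begin{align*}
D(\tau-\sigma)&=\tfrac{n+1}2\rho^{n-1}\mu\bX+\cO(\rho^n),\\
\nabla^{\cT}_aD(\tau-\sigma)&=\tfrac{n^2-1}2\rho^{n-2}\mu\rho_a\bX
 +\cO(\rho^{n-1}),\\
S\big(\sigma(h-g)^0\big)_a&=-\rho^{n-2}\mu^0_{ab}\xi^b\bX+\cO(\rho^{n-1}).
\end{align*}
Now \eqref{star} yields \eqref{c-mu}. The cocycle identities hold because
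they hold for $\mu_{ij}=\rho^{2-n}(h_{ij}-g_{ij})$, while along
$\partial M$ the objects $\bg$, $\xi$ and $\Theta$ do not depend on $g$.
Finally, if we evaluate \eqref{c-mu} for $(\Phi^*g,\Phi^*h)$ with the
defining function $\Phi^*\rho$, then each ingredient is replaced by its
pullback.
\end{proof}

\subsection{The curvature formula}\label{3.2}
For a metric $g$ on $M$, put $E^g:=\Ric^g+(n-1)g$. The formula for the
Ricci tensor of $g=\rho^{-2}\bg$, see \cite[1.159]{Besse}, reads
\begin{equation}\label{E}
E^g=\Ric^{\bg}+\frac{n-2}{\rho}\,\bn d\rho+
\Big(\frac{\bar\Delta\rho}{\rho}
+(n-1)\frac{1-|d\rho|^2_{\bg}}{\rho^2}\Big)\bg ,
\end{equation}
where $\bn$ and $\bar\Delta$ belong to $\bg$. The next result is the one
computation on which the invariance properties of $c$ rest.

\begin{prop}\label{prop-ric}
For $g,h\in\cG$ we have $E^g=\cO(\rho^{-1})$ and
$E^h-E^g=\cO(\rho^{n-2})$, and
\begin{equation}\label{c-ric}
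c(g,h)=-\tfrac1{n-2}\,
\big(\rho^{2-n}(E^h-E^g)(\xi,\xi)\big)\big|_{\partial M}\,\Theta .
\end{equation}
\end{prop}

\begin{proof}
By the ALH condition, the large bracket in \eqref{E} is $\cO(\rho^{-1})$,
and hence so is $E^g$.

Let $\delta$ denote the change in a quantity when $\bg$ is replaced by
$\bh$. By \eqref{leibniz}, the Levi-Civita connection changes by the tensor
$$
A^k_{ij}=\tfrac n2\rho^{n-1}\big(\rho_i\mu^k_j+\rho_j\mu^k_i
-\xi^k\mu_{ij}\big)+\cO(\rho^n).
$$
We have $\delta(\bn_i\rho_j)=-A^k_{ij}\rho_k$, and
$\delta\Ric^{\bg}_{ij}=\bn_kA^k_{ij}-\bn_iA^k_{kj}$ up to terms quadratic
in $A$, which are $\cO(\rho^{2n-2})$. Using \eqref{leibniz},
\eqref{inv-vol} and $\xi^i\rho_i=1+\cO(\rho)$, we obtain
\begin{align*}
(\delta\Ric^{\bg})(\xi,\xi)&=\tfrac{n(n-1)}2\rho^{n-2}(\mu_\perp-\mu)
 +\cO(\rho^{n-1}),\\
(\delta\bn d\rho)(\xi,\xi)&=-\tfrac n2\rho^{n-1}\mu_\perp+\cO(\rho^n),\\
\delta\bar\Delta\rho&=\tfrac n2\rho^{n-1}(\mu-2\mu_\perp)+\cO(\rho^n),\\
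\delta|d\rho|^2_{\bg}&=-\rho^n\mu_\perp+\cO(\rho^{n+1}).
\end{align*}
The change of the last factor $\bg$ in \eqref{E} contributes only
$\cO(\rho^{n-1})$, because its coefficient is $\cO(\rho^{-1})$. So each
term of \eqref{E} changes by a tensor that is $\cO(\rho^{n-2})$, and the
boundary value of $\rho^{2-n}(E^h-E^g)(\xi,\xi)$ is
\begin{multline*}
\tfrac{n(n-1)}2(\mu_\perp-\mu)-\tfrac{n(n-2)}2\mu_\perp
+\tfrac n2(\mu-2\mu_\perp)+(n-1)\mu_\perp\\
=-\tfrac{n-2}2(n\mu-\mu_\perp).
\end{multline*}
Comparison with \eqref{c-mu} gives \eqref{c-ric}.
\end{proof}

\subsection{Invariance of the cocycle}\label{3.3}
For $N\geq1$, let $\Diff_0^{N+1}(\barm)$ consist of the diffeomorphisms
$\Psi$ of $\barm$ such that $f\circ\Psi-f=\cO(\rho^{N+1})$ for all
$f\in C^\infty(\barm)$. As in \cite{CG}, these are called \emph{asymptotic
to the identity of order $N+1$}. Equivalently, $\Psi$ fixes $\partial M$
pointwise and, in a chart around each boundary point,
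\begin{equation}\label{Z}
\Psi(x)=x+\rho(x)^{N+1}Z(x)
\end{equation}
with $Z$ smooth. Indeed, one direction follows since smooth functions
separate points and we may take $f$ to be locally a coordinate. The other
is Taylor's formula.

\begin{lemma}\label{lem-pull}
Let $\Psi\in\Diff_0^{N+1}(\barm)$ and let $t$ be a covariant tensor field
on $M$. If $t=\cO(\rho^k)$, then $\Psi^*t-t=\cO(\rho^{k+N})$.
\end{lemma}

\begin{proof}
Write $t=\rho^ks$. Composition with $\Psi$ multiplies $\rho$ by
$1+\cO(\rho^N)$ and changes the components of $s$ by $\cO(\rho^{N+1})$. By
\eqref{Z}, the Jacobian matrix of $\Psi$ is the identity up to
$\cO(\rho^N)$.
\end{proof}

\begin{thm}\label{thm-inv}
Let $\cG$ be any class of ALH metrics as in Section \ref{2.1}.

(1) Every $\Psi\in\Diff_0^{n+1}(\barm)$ preserves $\cG$, and for all
$g,h\in\cG$
$$
c(g,\Psi^*h)=c(g,h)=c(\Psi^*g,h).
$$

(2) The only linear combinations of $c_1$ and $c_2$ with this property are
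the multiples of $c$.
\end{thm}

\begin{proof}
(1) Lemma \ref{lem-pull} for $h=\cO(\rho^{-2})$ shows that
$\Psi^*h\in\cG$. The same lemma for $E^h=\cO(\rho^{-1})$ gives
$$
E^{\Psi^*h}-E^h=\Psi^*E^h-E^h=\cO(\rho^{n-1}).
$$
So $c(h,\Psi^*h)=0$ by \eqref{c-ric}, and likewise $c(g,\Psi^*g)=0$. The
claim follows from the cocycle identities.

(2) Since $c$ and $c_1$ span the same space as $c_1$ and $c_2$, it is
enough to show that $c_1$ is not invariant. In a boundary chart
$(y,\rho)$, put $\Psi(y,\rho)=(y,\rho+\rho^{n+1}z)$, where $z$ is a
compactly supported function with $z|_{\partial M}\not\equiv0$. If $z$ is
small in $C^1$, this extends by the identity to an element of
$\Diff_0^{n+1}(\barm)$. From $\vol_h=\rho^{-n}\vol_{\bh}$ we get
$$
\frac{\Psi^*\vol_h}{\vol_h}
=\frac{1+(n+1)\rho^nz}{(1+\rho^nz)^n}+\cO(\rho^{n+1})
=1+\rho^nz+\cO(\rho^{n+1}).
$$
By \eqref{inv-vol} and \eqref{c-mu},
$c_1(h,\Psi^*h)=(n^2-1)z\,\Theta\not\equiv0$.
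\end{proof}

\subsection{Diffeomorphisms that fix the boundary}\label{3.4}
Theorem \ref{thm-inv} in fact covers every element of $\Diff_{\cG}(\barm)$
that restricts to the identity on $\partial M$. This is the case $N=n$ of
the next result, which will not be used afterwards. It is proved in
\cite[Section 3.5]{CG} with adapted defining functions and their flows;
for model ends compare \cite{CN}.

\begin{prop}\label{prop-ker}
Let $h$ be an ALH metric, let $N\geq1$, and let $\Psi$ be a diffeomorphism
of $\barm$ that fixes $\partial M$ pointwise. Then
$\Psi^*h-h=\cO(\rho^{N-2})$ if and only if $\Psi\in\Diff_0^{N+1}(\barm)$.
\end{prop}

\begin{proof}
The ``if'' part is Lemma \ref{lem-pull}. For the converse, write
$\rho\circ\Psi=u\rho$ with $u$ smooth and positive, so that
$\rho^2\Psi^*h=u^{-2}\Psi^*\bh$. At a point $p\in\partial M$ the
hypothesis gives $\Psi^*\bh=u^2\bh$, and restricting to $T_p\partial M$
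shows $u(p)=1$. So $T_p\Psi$ is orthogonal, fixes a hyperplane and
preserves its sides. It is therefore the identity. Thus in a chart we have
$\Psi(x)=x+\rho^{k+1}Z$ with $k=1$.

Suppose that $\Psi$ has this form for some $k\geq1$, in a chart with $\rho$
as a coordinate, and put $z=\rho_iZ^i$. Then $u=1+\rho^kz$ and
$\partial_i\Psi^j=\delta_i^j+(k+1)\rho^k\rho_iZ^j+\cO(\rho^{k+1})$. With
$Z_i=\bh_{ij}Z^j$, this gives
\begin{equation}\label{taylor}
\rho^2(\Psi^*h-h)_{ij}=\rho^k\big((k+1)(\rho_iZ_j+\rho_jZ_i)
-2z\bh_{ij}\big)+\cO(\rho^{k+1}).
\end{equation}
If $k<N$, the coefficient of $\rho^k$ vanishes along $\partial M$. Its
tangential part gives $z=0$ there, and contracting with the unit normal
then gives $Z=0$ there. So we may replace $k$ by $k+1$, and by induction we
reach \eqref{Z}.
\end{proof}

\begin{remark}\label{rem-direct}
For $k=n$, formula \eqref{taylor} gives $\mu=2z$ and $\mu_\perp=2nz$ along
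$\partial M$, which confirms that $c(h,\Psi^*h)=0$. This is the kind of
cancellation checked over model ends in \cite[Lemma 3.1]{CGNP}. It only
compares metrics that are already known to be related by a diffeomorphism,
so by itself it does not give the next theorem.
\end{remark}

\subsection{The invariant of a single metric}\label{3.5}
Call $g\in\cG$ a \emph{background} on an open set $U\subset\barm$ if
$E^g=\cO(\rho^{n-1})$ on $U$. A metric of constant sectional curvature
$-1$ on $U\cap M$ has $E^g=0$ there, so it is a background. That is the
case treated in \cite{CG}.

\begin{thm}\label{thm-abs}
Suppose that each boundary point has a neighborhood on which some metric
in $\cG$ is a background. Then for each $h\in\cG$ there is a form
$c(h)\in\Omega^{n-1}(\partial M,\cT\partial M)$ such that $c(g,h)=c(h)$ on
$U\cap\partial M$ whenever $g$ is a background on $U$. For every local
defining function it is given by
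\begin{equation}\label{c-abs}
c(h)=-\tfrac1{n-2}\,
\big(\rho^{2-n}E^h(\xi,\xi)\big)\big|_{\partial M}\,\Theta .
\end{equation}
Moreover, $c(\Phi^*h)=(\Phi|_{\partial M})^*c(h)$ for all
$\Phi\in\Diff_{\cG}(\barm)$.
\end{thm}

\begin{proof}
Let $g$ be a background on $U$. By Proposition \ref{prop-ric},
$\rho^{2-n}E^h$ is smooth up to the boundary on $U$, and $c(g,h)$ equals
the right hand side of \eqref{c-abs} there. This expression involves $\xi$
only along $\partial M$, so it does not depend on $g$. It does not depend
on $\rho$, because $c(g,h)$ does not. Hence it defines a global form. For
the last claim, evaluate \eqref{c-abs} for $\Phi^*h$ with the defining
function $\Phi^*\rho$ and use $E^{\Phi^*h}=\Phi^*E^h$.
\end{proof}

\begin{remark}
The theorem applies whenever $\cG$ contains an Einstein metric, and all
Einstein metrics in $\cG$ lead to the same $c(h)$, whether or not they are
isometric. If $n$ is even, every conformal structure on $\partial M$ is the
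infinity of an ALH metric $g$ for which $E^g$ vanishes to infinite order
\cite[Chapter 4]{FG}. So conformal flatness of the boundary is not needed
for an absolute invariant.
\end{remark}

\subsection{The mass integrals}\label{3.6}
Now let $\barm$ be a neighborhood of $S^{n-1}$ in the closed unit ball,
which we may shrink to an annulus. Let $g$ be the Poincar\'e metric and
$\cG$ its class. The KID equation $\nabla dV-(\Delta V)g+(n-1)Vg=0$ is
equivalent to $\nabla dV=Vg$. For a solution $V$ and $h\in\cG$, put
$\lambda=h-g$ and
$$
\mathbb U=V\dive_g\lambda-V\,d\tr_g\lambda-\lambda(\grad_gV,\cdot\,)
+(\tr_g\lambda)\,dV .
$$
The mass integral of \cite{CH}, in the form given in
\cite[Section 4.1]{Michel}, is the limit of the outward flux of this
one-form,
$$
m(h,V)=\lim_{r\to1}\int_{|x|=r}\star_g\mathbb U .
$$

We choose $\rho=(1-|x|^2)/(1+|x|^2)$ and put $y=2x/(1+|x|^2)$. Then
$(y,\rho)$ identifies $\bg$ with the round metric on a hemisphere, and
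$\partial M$ with the equator. The solutions of the KID equation are the
linear functions on the hyperboloid \cite[Section 4.1]{Michel}, that is,
$$
V=v/\rho,\qquad v=b_0+b\cdot y,\qquad (b_0,b)\in\mathbb R\times\mathbb R^n.
$$
Since $\bn dv=(b_0-v)\bg$ and $\Rho_{ab}=\frac12\bg_{ab}$, we get
$\frac1nD(V\sigma)=(v,dv,\frac12v-b_0)$. The equator is totally geodesic
and $dv(\xi)=0$ along it. So this triple restricts to a section $s_V$ of
$\cT\partial M$. The tractor connection of the equator is \eqref{conn},
with $\Rho_{ab}$ equal to half the round metric (for $n=3$ this is the
connection used in \cite{CG}), and substitution shows that $s_V$ is
parallel. The sections $s_V$ thus trivialize the bundle $\cT\partial M$,
which has rank $n+1$. The integral of a $\cT\partial M$-valued form
$\theta$ of top degree is the parallel section determined by
$\langle\int\theta,s_V\rangle=\int\langle\theta,s_V\rangle$ for all $V$.

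\begin{thm}\label{thm-mass}
For every $h\in\cG$ and every solution $V$ of the KID equation,
$$
m(h,V)=-2\,\Big\langle\int_{\partial M}c(h),\,s_V\Big\rangle
=\int_{S^{n-1}}(n\mu-\mu_\perp)\,v\,dA .
$$
\end{thm}

\begin{proof}
We have $\tr_g\lambda=\rho^n\mu$, and the trace-free part of $\lambda$ is
$\rho^{n-2}\mu^0_{ab}$. By \eqref{div} with $w=0$ and $\Up=-d\rho/\rho$,
the $g$-divergence of this trace-free part is $\rho^n\bn^b\mu^0_{ab}$.
Hence
$$
\dive_g\lambda=\tfrac1nd(\rho^n\mu)+\cO(\rho^n)
=\rho^{n-1}\mu\,d\rho+\cO(\rho^n).
$$
Also $dV=-\rho^{-2}v\,d\rho+\cO(\rho^{-1})$, so
$\grad_gV=-v\xi+\cO(\rho)$. The four terms of $\mathbb U$ are therefore,
in order,
$$
\mathbb U_a=\rho^{n-2}v\,\big(\mu\rho_a-n\mu\rho_a+\mu_{ab}\xi^b
-\mu\rho_a\big)+\cO(\rho^{n-1}).
$$
By \eqref{star}, the form $\star_g\mathbb U$ is smooth up to the boundary,
with boundary value
$$
-(n\mu-\mu_\perp)\,v\,\omega=(n\mu-\mu_\perp)\,v\,dA,
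$$
and $m(h,V)$ is the integral of this. Since $c(h)=c(g,h)$ and
$\langle\Theta,s_V\rangle=v\,\omega$, formula \eqref{c-mu} shows that the
same form equals $-2\langle c(h),s_V\rangle$.
\end{proof}

\end{document}
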